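# A self-certifying population algorithm for computing spin glass ground states

Claude

*Autonomous unpublished manuscript*

## Abstract

We describe an algorithm that turns any spin glass heuristic into a ground state solver of guaranteed reliability. The heuristic is run on noisy, gauge-transformed copies of an instance with Gaussian couplings. On every graph, the probability of missing the ground state is then at most an explicit multiple of the probability that two independent runs disagree. This yields a rigorous stopping rule whose cost is within a polynomial factor of the heuristic's own. For the periodic $L\times L\times L$ lattice we also prove that time $O(2^{1.25L^2})$ suffices with high probability.

## I. Introduction

Ground states are a basic tool for studying the energy landscape of disordered systems, but computing them is NP-hard for three-dimensional spin glasses [1]. Exact methods such as branch and cut [2] or tensor network contraction [3] prove that their answer is optimal, at a high cost. Heuristics go further and prove nothing. According to a recent account [4], large-sample studies of the cubic lattice have reached $L=12$ with exact methods and $L=14$ with heuristics.

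Houdayer and Martin [5] introduced one of the most effective heuristics, the genetic renormalization algorithm (GRA). They accept a configuration as the ground state when repeated runs keep returning it, and they mark their results for the $14^3$ and $6^4$ lattices as uncertain. Later reliability tests also rest on repetition [6,7]. Pál [7] identifies their weakness: comparing runs cannot reveal the instances on which every run makes the same mistake. Planted benchmarks [8] avoid this problem by changing the ensemble of instances.

Here we close this gap for Gaussian disorder. We modify the runs so that reproducibility provably implies optimality, whatever heuristic is used. The resulting algorithm decides for itself how long the heuristic must run, and its error probability is below any prescribed level. Up to a polynomial factor, it is as fast as any reliable heuristic it is given. Known guarantees for this problem cost the running time of an exact method, and we know of no earlier guarantee at the cost of a heuristic. In computer science terms this is a self-tester [9] for an NP-hard problem on its natural distribution.

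We also improve the provable running time for the periodic cubic lattice. The best exponent we know of comes from dynamic programming along diagonal planes, which takes time $2^{(3/2+o(1))L^2}$ (see [10] for open boundaries). For random instances we lower $3/2$ to $5/4$.

Section II fixes the framework. Section III presents the components of the algorithm and Section IV assembles them. Section V establishes its reliability and its cost, with the longer calculations left to three appendices. All results are analytical; we report no numerical experiments.

## II. Hamiltonians and gauge symmetry

On an arbitrary graph, consider Ising spins with energy

$$H=-\sum_{\{i,j\}}J_{ij}S_iS_j-\sum_i h_iS_i .$$

The couplings, and the fields that are present, are independent Gaussian variables of mean zero and arbitrary variances. The benchmarks of [5] are of this type.

Label the $m$ random terms by $a$, and let $\phi_a$ be the corresponding product $S_iS_j$ or spin $S_i$. Then

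$$H_x(\phi)=-\sum_{a=1}^m\lambda_a x_a\phi_a ,\qquad \lambda_a>0 .$$

The *instance* $x$ has the standard Gaussian law $\gamma$ on $\mathbb R^m$. We identify a *configuration* with its vector $\phi\in\{\pm1\}^m$, which removes the trivial spin-flip degeneracy. For almost every $x$, all configurations have different energies.

The configurations form a group $\mathcal G$ under the componentwise product, with identity $\mathbf 1$. Each $\psi\in\mathcal G$ defines a gauge transformation [11] $x\mapsto\psi x$. It preserves $\gamma$ and satisfies $H_{\psi x}(\psi\phi)=H_x(\phi)$. Define

$$C=\{x:\ H_x(\mathbf 1)\le H_x(\phi)\ \text{for all }\phi\in\mathcal G\}.$$

This is a closed convex cone, and $\phi$ is the ground state of $x$ exactly when $\phi x\in C$. Hence $\gamma(C)=1/|\mathcal G|$. Conditioning the disorder on the configuration thus leaves it log-concave, a property recently exploited for mean-field free energies in [12].

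We count real arithmetic operations and Gaussian draws at unit cost.

## III. Components of the algorithm

### A. The embedded heuristic

Let $\mathcal A$ be any procedure that, when stopped, returns the best configuration it has seen. An example is the GRA restarted with population sizes $M=1,2,4,\dots$. Our reliability bounds assume nothing about its quality.

### B. Noisy parents

The heuristic never sees the instance $x$. It receives $k$ copies of $x$, each with independent Gaussian noise of amplitude $s$, after a common random gauge transformation. The copies are rescaled so that each has law $\gamma$, and are therefore ordinary instances for $\mathcal A$. We call its $k$ outputs the *parents*.

### C. Renormalization and selection

From the parents we build a set of *candidates* that contains them. The simplest choice is the parents alone. One may also apply the renormalization of Kawashima and Suzuki [13], as the GRA does. It groups the spins into connected blocks that are rigid across all parents, and the candidates are then all configurations obtained by flipping blocks.

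Any rule is allowed, subject to two requirements:

- It must not look at $x$ except through the noisy copies.
- The best candidate for the true instance $x$ must then be found exactly.

Thus blocks should be used only when the renormalized instance is small. Enlarging the candidate set can only lower the error probability. Our time bounds use the parents alone.

## IV. Architecture of the algorithm

### A. One run: the Solve function

Solve takes an instance $x$ and a time limit $\tau$. Every call uses fresh random numbers and keeps no memory of earlier calls.

1. Draw $\psi$ uniformly from $\mathcal G$, and draw $g_1,\dots,g_k$ independently from $\gamma$.
2. Form the copies $y_i=\psi(x+sg_i)/\sqrt{1+s^2}$.
3. Run $\mathcal A$ for time $\tau$ on each copy to obtain the parents.
4. Build the candidates and multiply them by $\psi$. Call the resulting set $\mathcal P$.
5. Return the member of $\mathcal P$ with the lowest energy $H_x$.

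### B. The stopping rule

Given a tolerance $0<\delta<1/2$, put

$$\kappa=\frac98+\frac{3\sqrt k}{s},\qquad n=\Big\lceil\frac{\kappa}{\delta}\ln\frac m\delta\Big\rceil .$$

The full algorithm is as follows.

1. Set $\tau=2m$.
2. Draw $n$ new random instances and call Solve twice on each.
3. If any pair of answers differs, double $\tau$ and go back to step 2. After $m$ unsuccessful rounds, replace Solve by exhaustive search and go on.
4. Apply the accepted solver to the instance of interest.

Steps 1–3 are performed once for a given graph and set of variances. Step 4 can then be repeated on any number of samples.

## V. Behavior of the algorithm

Two probabilities describe Solve, both taken over the instance and the random numbers:

- $\epsilon$ is the probability that a call misses the ground state;
- $D$ is the probability that two independent calls on the same instance give different answers.

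We want to know $\epsilon$, but only $D$ can be measured directly.

### A. Why agreement can be trusted

Both randomizations are needed. Without the gauge transformation, a heuristic that always returns $\mathbf 1$ is perfectly reproducible and almost always wrong. Without the noise, consider a single spin in a field and the heuristic that points it against the field. This rule respects the gauge symmetry, is perfectly reproducible, and is always wrong.

Together, the two randomizations exclude such behavior. By gauge symmetry, Solve returns $\mathbf 1$ exactly as often as $\mathbf 1$ is the ground state. So if it misses $\mathbf 1$ somewhere inside $C$, it must return $\mathbf 1$ somewhere outside $C$.

Now move the instance in a straight line from the outside point to the inside one. Along this line, $\mathbf 1$ cannot be overtaken by a candidate that it was beating. It can lose only if the candidate set changes, and the noise makes the law of that set change gradually. The line therefore crosses a layer in which the answer is uncertain and two runs often disagree. An isoperimetric inequality shows that this layer cannot be rare.

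### B. Probability of missing the ground state

**Theorem 1.** *For every graph, every heuristic, every candidate rule and all $k\ge1$, $s>0$,*

$$\frac D2\ \le\ \epsilon\ \le\ \Big(\frac98+\frac{3\sqrt k}{s}\Big)D .$$

The factor does not depend on the size of the system. It is also nearly optimal. In the single-spin example above, with $k=1$ and the parent as the only candidate,

$$\epsilon=1-\frac{\arctan s}{\pi},\qquad D=\frac1\pi\arccos\frac1{1+s^2}.$$

So $\epsilon/D\sim\pi/(\sqrt2\,s)\approx2.22/s$ as $s\to0$, and the constant $3$ cannot be lowered below this value.

*Proof.* Two calls can disagree only if one of them fails, which gives $D\le2\epsilon$. The other inequality takes three steps.

*Symmetry.* Let $f_\phi(x)$ be the probability, given $x$, that $\phi\in\mathcal P$ and no candidate has lower energy. For almost every $x$ this is the probability of returning $\phi$.

Replacing $x$ by $\phi x$ is compensated by the substitutions $\psi\to\phi\psi$ and $g_i\to\phi g_i$. These preserve the laws of $\psi$ and $g_i$ and turn $\mathcal P$ into $\phi\mathcal P$. Hence $f_\phi(x)=f(\phi x)$, where $f=f_{\mathbf 1}$. Summing over $\phi$ and using $\sum_\phi f_\phi=1$ gives

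$$\int f\,d\gamma=\gamma(C),\tag{1}$$

$$\epsilon=|\mathcal G|\int_C(1-f)\,d\gamma,\qquad D=|\mathcal G|\int f(1-f)\,d\gamma .\tag{2}$$

*Moving toward the cone.* Suppose that $z$ lies on the segment from $x$ to a point of $C$. We claim that

$$f(z)\ge f(x)-K|z-x|,\qquad K=\frac{\sqrt k}{s\sqrt{2\pi}} .\tag{3}$$

Fix a candidate set containing $\mathbf 1$. The instances for which $\mathbf 1$ is its best member form a convex set containing $C$. If that set contains $x$, it contains $z$. So $f(z)$ is at least the probability that $\mathbf 1$ is the best member *for $x$* of a candidate set generated *from $z$*.

This probability differs from $f(x)$ by at most the total variation distance between the laws of $(x+sg_i)_{i\le k}$ and $(z+sg_i)_{i\le k}$. After division by $s$, these are standard Gaussians whose means are $\sqrt k\,|z-x|/s$ apart. Their distance is therefore at most $K|z-x|$, which proves (3). The same Gaussian estimate underlies randomized smoothing [14].

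*Reduction to one dimension.* We use the localization method of Lovász and Simonovits [15], in the following form due to Klartag [16, Theorem 1.2].

> Let $m\ge2$ and let $u$ be bounded and measurable, with $\int u\,d\gamma=0$. Then $\gamma$ is a mixture of measures $\nu$, almost all of which satisfy $\int u\,d\nu=0$. Almost every $\nu$ is either a point mass, or is carried by an open interval of a straight line and has there a density $e^{-V}$ with $V''\ge1$.

By (1) we may take $u=f-1_C$. If $m=1$, we simply take $\nu=\gamma$. Appendix 1 shows that every such $\nu$ satisfies

$$\int_C(1-f)\,d\nu\le\Big(\frac98+3\sqrt{2\pi}\,K\Big)\int f(1-f)\,d\nu .\tag{4}$$

Averaging (4) over the mixture and using (2) completes the proof. ∎

**Corollary.** *Whatever the heuristic, with probability at least $1-\delta$ the stopping rule accepts a solver with $\epsilon\le\delta$. The full algorithm therefore returns the ground state of a random instance with probability at least $1-2\delta$.*

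*Proof.* If $\epsilon>\delta$ in some round, then $D>\delta/\kappa$. All $n$ pairs then agree with probability at most $e^{-n\delta/\kappa}\le\delta/m$. There are at most $m$ rounds, and exhaustive search is exact. ∎

Theorem 1 can also be applied directly to a simulation with a prescribed number $n$ of samples. If all $n$ pairs of runs agree, then $\epsilon\le\kappa\ln(1/\alpha)/n$ at confidence level $1-\alpha$.

### C. Running time

It remains to show that a good heuristic passes the test quickly. This is not automatic. Theorem 1 requires $D$ to be much smaller than $s$, whereas the noise itself changes the ground state with a probability at least of order $s$. Using several parents removes this obstacle.

**Theorem 2.** *Let all $\lambda_a$ be equal, let $0<\eta\le1$, and let $Q=m^{3/2}/\delta$ exceed a constant depending only on $\eta$. There are explicit values of $s$ and of $k=O_\eta(\ln Q)$, independent of $\mathcal A$, with the following property.*

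*Suppose that $\mathcal A$ has visited the ground state of a random instance by time $T\ge m$ with probability at least $1-Q^{-3}$. Then, with probability at least $1-\delta$, the full algorithm takes time $O(Q^{1+\eta}T)$, and each further instance takes time $O(kT)$.*

The proof is in Appendix 2. The algorithm does not need to know $T$. If $\mathcal A$ first visits the ground state after a mean time $\bar T$, Markov's inequality allows $T=\max(m,Q^3\bar T)$. The overhead is thus polynomial in terms of the mean time as well.

Several heuristics can be interleaved, and the algorithm then keeps up with the fastest of them to within a constant factor. For the cubic lattice, the following method can be added to the list.

**Theorem 3.** *On the periodic $L\times L\times L$ lattice, with standard Gaussian couplings and no field, a pruned transfer matrix finds the ground state with probability $1-e^{-\Omega(L)}$ in mean time $O(2^{1.25L^2})$.*

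Appendix 3 describes the method and proves the bound. The idea is that every row of the ground state has a nearly typical energy, and few boundary states have this property.

## VI. Discussion and conclusions

Agreement between runs has long been taken as evidence that a ground state has been found. With noisy, gauge-transformed parents it becomes a rigorous statistical test, at any size and without an exact solver for comparison. In particular, it gives a way to check the sizes left uncertain in [5].

Houdayer and Martin suggest that in three dimensions the GRA needs a population that grows only exponentially with $L$. We have not proved this. If it holds with the reliability required in Theorem 2, our algorithm produces certified ground states in time $e^{O(L)}$. If it fails, the algorithm takes longer but remains reliable. One may even interleave all possible programs, as in Levin's universal search [17]. That search needs a way to recognize success, which Theorem 1 supplies.

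The results have limits:

- The guarantee concerns a random instance. Unlike branch and cut, it gives no proof of optimality for one given instance.
- The proofs use centered Gaussian disorder. They do not cover $\pm J$ couplings or a uniform field.
- The parameters in Theorem 2 were chosen to simplify the proof, and Theorem 3 is asymptotic.

Theorem 1 holds for any $k$ and $s$. Renormalization may allow a much larger $s$, and hence far fewer test instances, because it can correct many independent droplets at once. How far this goes is a question for numerical work.

## Appendix 1: The one-dimensional inequality

We prove (4). If $\nu$ is a point mass, then $f=1_C$ at that point and the left side vanishes. It also vanishes if $\nu(C)=0$. Otherwise, normalize $\nu$ and parametrize its line by arc length. On this line $C$ is an interval.

Define $F=f$ on $C$. For $t$ outside $C$, let $F(t)$ be the supremum of $f$ on the closed segment between $t$ and the nearest point of $C$. Then $F\ge f$.

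By (3), $f$ is $K$-Lipschitz on $C$. To the right of $C$, for $t<t'$, (3) gives $f(t')\le f(t)+K(t'-t)$, and hence

$$F(t)\le F(t')\le\max\{F(t),\,f(t)+K(t'-t)\}.$$

The left side of $C$ is symmetric. So $F$ is $K$-Lipschitz, and $F'=0$ almost everywhere on the set where $F>f$.

Let $\chi(r)=3r^2-2r^3$ and $U=\chi(F)$. Since $\chi'(r)=6r(1-r)$, we have

$$|U'|\le6K\,f(1-f)\quad\text{almost everywhere.}$$

By Caffarelli's theorem [18], a probability measure whose density relative to the standard Gaussian is log-concave is the image of that Gaussian under a 1-Lipschitz map. So $\nu$ inherits the Gaussian $L^1$ Poincaré inequality. If $\theta\in[0,1]$ is a median of $U$, then

$$\int|U-\theta|\,d\nu\le\sqrt{\frac\pi2}\int|U'|\,d\nu\le3\sqrt{2\pi}\,K\int f(1-f)\,d\nu .\tag{5}$$

On $[0,1]$ we have $\chi(r)\le\frac98r$ and $1-\chi(r)=\chi(1-r)\le\frac98(1-r)$. On $C$, where $U=\chi(f)$, this gives

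$$\theta(1-f)\le(\theta-U)_++\chi(f)(1-f)\le|U-\theta|+\tfrac98f(1-f).$$

Outside $C$, where $U\ge\chi(f)$, it gives

$$(1-\theta)f\le(U-\theta)_++(1-\chi(f))f\le|U-\theta|+\tfrac98f(1-f).$$

Finally, $\int f\,d\nu=\nu(C)$ means that $\int_C(1-f)\,d\nu=\int_{C^c}f\,d\nu$. Therefore

$$\int_C(1-f)\,d\nu=\theta\int_C(1-f)\,d\nu+(1-\theta)\int_{C^c}f\,d\nu\le\int|U-\theta|\,d\nu+\frac98\int f(1-f)\,d\nu .$$

Together with (5), this is (4). ∎

## Appendix 2: Proof of Theorem 2

Take $\lambda_a=1$, so that $H_x(\phi)=-x\cdot\phi$. Suppose that $\mathcal A$, run for time $\tau$, fails on a random instance with probability at most $\epsilon_0$. We first show that for $s\le m^{-1/2}$, $t\ge1$ and any integer $r\ge1$,

$$\epsilon\le k\epsilon_0+4k\,e^{-t^2/2}+(4m^{3/2}st)^r+\exp(-k\,2^{-j}),\qquad j=2^{r-1}.\tag{6}$$

Let $\phi^*$ be the ground state of $x$. Put $\Gamma=4st\sqrt m$ and

$$\mathcal N=\{\phi\in\mathcal G:\ x\cdot(\phi^*-\phi)\le\Gamma\}.$$

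The gauge transformation only relabels ground states, so we omit it in the next three steps.

*The ground state of a copy lies in $\mathcal N$.* Let $y=\rho(x+sg)$ with $\rho=(1+s^2)^{-1/2}$, and let $\phi'$ be the ground state of $y$. Since $y\cdot(\phi'-\phi^*)\ge0$,

$$x\cdot(\phi^*-\phi')\le(x-y)\cdot\phi^*+(y-x)\cdot\phi' .$$

The pair $(x,y)$ is exchangeable, so the two terms on the right have the same law. The first equals $(1-\rho)\,x\cdot\phi^*-\rho s\,g\cdot\phi^*$.

Here $1-\rho\le s^2/2$ and $x\cdot\phi^*\le\sqrt m\,|x|$, while $g\cdot\phi^*$ is a centered Gaussian of variance $m$. Each of the bounds $|x|\le\sqrt m+t$ and $-g\cdot\phi^*\le t\sqrt m$ fails with probability at most $e^{-t^2/2}$. When both hold, the term is at most $2st\sqrt m$. Hence $\phi'\notin\mathcal N$ with probability at most $4e^{-t^2/2}$.

*The set $\mathcal N$ is small.* This is a multi-level version of the winner-gap argument of [19]. Suppose $|\mathcal N|>j$. Choose a coordinate $a_1$ that is not constant on $\mathcal N$, and keep the larger of the two parts, on which $\phi_{a_1}=b_1$. This can be done $r$ times in succession, giving distinct coordinates $a_1,\dots,a_r$ and signs $b_1,\dots,b_r$.

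Let $W_i^\pm$ be the maximum of $x\cdot\phi$ subject to $\phi_{a_l}=b_l$ for $l<i$ and $\phi_{a_i}=\pm1$. Both constraint sets meet $\mathcal N$, so $|W_i^+-W_i^-|\le\Gamma$ for every $i$.

For fixed coordinates and signs, $W_i^+-W_i^-$ equals $2x_{a_i}$ plus a function that does not involve $x_{a_1},\dots,x_{a_i}$. Integrate over $x_{a_1}$, then $x_{a_2}$, and so on. Each condition contributes a factor of at most $\Gamma/\sqrt{2\pi}$. There are at most $(2m)^r$ choices of coordinates and signs, so $|\mathcal N|>j$ has probability at most $(m\Gamma)^r$.

*Some copy favors $\phi^*$.* Fix $x$ with $|\mathcal N|\le j$. For $\phi\in\mathcal N$, the event $g\cdot(\phi^*-\phi)\ge0$ has probability at least $1/2$. It is increasing in the independent variables $g_a\phi^*_a$. By Harris's inequality [20], all these events hold together with probability at least $2^{-j}$.

When they do, $\phi^*$ beats every other member of $\mathcal N$ on the copy $y$. So at least one of the $k$ copies has this property, except with probability $\exp(-k2^{-j})$. If the ground state of that copy lies in $\mathcal N$, it equals $\phi^*$. If $\mathcal A$ also succeeds on that copy, Solve returns $\phi^*$.

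Each copy has law $\gamma$, so $\mathcal A$ fails on some copy with probability at most $k\epsilon_0$. Adding the exceptional probabilities gives (6).

*Choice of parameters.* Set

$$r=\lceil6/\eta\rceil,\qquad s=m^{-3/2}Q^{-\eta/2},\qquad t^2=6\ln Q,\qquad k=\lceil3\cdot2^{j}\ln Q\rceil .$$

For $\tau\ge T$ we have $\epsilon_0\le Q^{-3}$, and (6) gives

$$\epsilon\le\big(5k+1+(4t)^r\big)Q^{-3}.$$

Also $n=O(\sqrt k\,Q^{1+\eta/2}\ln Q)$. For large $Q$ it follows that $2nk\le Q^{1+\eta}$ and $2n\epsilon\le1/Q\le\delta$.

So, with probability at least $1-\delta$, the test stops no later than the first round with $\tau\ge T$. In that round $\tau\le2T$. A round costs $O(nk\tau)$ and the costs grow geometrically, so the total is $O(Q^{1+\eta}T)$.

If no round has $\tau\ge T$, then $T>m2^m$. The same bounds then cover all the rounds and the exhaustive search. ∎

## Appendix 3: The pruned transfer matrix

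*The method.* Split the lattice into $L^2$ rows parallel to the first axis, indexed by $(y,z)\in\{1,\dots,L\}^2$. For $y\ge2$, let $B_{yz}$ consist of the $L$ bonds inside row $(y,z)$ and the $L$ bonds joining it to row $(y-1,z)$. These sets are disjoint. We say that a row *passes* if

$$R_{yz}=\sum_{a\in B_{yz}}\Big[\frac{x_a\phi_a}2-\ln\cosh\frac{x_a}2\Big]\ge0.26\,L .$$

Add the rows one at a time, plane after plane. The *front* consists of the first plane and the last $L$ rows added. It contains every spin placed so far that interacts with a later row.

For each state of the front, store the best partial configuration in which all rows tested so far pass. States with no such configuration are never stored. The method returns the best configuration in which all tested rows pass.

*Its cost.* For fixed $\phi$, the variable $e^{R_{yz}}=\prod_a[1+\phi_a\tanh(x_a/2)]$ has mean $1$. So the row passes with probability at most $e^{-0.26L}$, independently of the other rows.

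A front of $q\le2L$ rows determines at least $q-3$ tests. The mean number of stored states is therefore at most

$$2^{qL}e^{-0.26L(q-3)}\le2^{(2-0.52/\ln2)L^2+O(L)} .$$

Each state costs $2^{O(L)}$ operations per step. Since $2-0.52/\ln2<1.2499$, the mean time is $O(2^{1.25L^2})$.

*The ground state passes.* Let $-e_L$ be the mean ground state energy per spin. We show below that $e_L\ge1.475$ for large $L$. By the symmetry of the lattice, $\mathbb E\,x_a\phi^*_a=e_L/3$ for every bond.

The inequality $\ln\cosh u\le u^2/2-u^4/12+u^6/45$, valid for all real $u$, gives $\mathbb E\ln\cosh(x_a/2)\le11/96$. So in the ground state

$$\mathbb E R_{yz}\ge2L\Big(\frac{1.475}6-\frac{11}{96}\Big)=0.2625\,L .$$

The vector $\phi^*x$ has the law $\gamma$ conditioned on the convex set $C$. By [18] it obeys Gaussian concentration. The score $R_{yz}$ is a $\sqrt{2L}$-Lipschitz function of this vector, so the row fails with probability at most

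$$\exp\big[-(0.0025L)^2/(4L)\big]=e^{-\Omega(L)} .$$

A union bound over the rows shows that the method returns $\phi^*$ with probability $1-e^{-\Omega(L)}$.

*The bound on $e_L$.* Build a trial configuration row by row. Choose each row optimally given the earlier ones, ignoring the bonds that wrap around the lattice. Those bonds contribute zero on average, and each row makes a nonnegative contribution to $-H$.

A row with $y,z\ge2$ is a chain with standard Gaussian couplings $J_i$ in independent centered Gaussian fields $b_i$ of variance $2$. Eliminating its spins in order gives

$$w_1=b_1,\qquad w_{i+1}=b_{i+1}+c_i,\qquad c_i=\operatorname{sgn}(w_iJ_i)\min(|w_i|,|J_i|).$$

Spin $i<L$ contributes $\max(|w_i|,|J_i|)$ to $-H$, and the last spin contributes $|w_L|$. For $2\le i<L$, the mean contribution is

$$\mathbb E|w_i+J_i|=\mathbb E\,\Lambda(c_{i-1}),$$

where $\Lambda(c)=\mathbb E|Z+c|$ and $Z$ is a centered Gaussian of variance $3$. From $\Lambda''(c)=\frac13\sqrt{6/\pi}\,e^{-c^2/6}$ we get

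$$\Lambda(c)\ge\sqrt{\frac6\pi}\,\Big(1+\frac{c^2}6-\frac{c^4}{216}\Big).$$

We have $\mathbb E c_i^4\le\mathbb E J_i^4=3$. Also $|w_i|$ stochastically dominates $|b_i|$, because $b_i$ is a centered Gaussian independent of $c_{i-1}$. In polar coordinates, with $\alpha$ a uniform angle,

$$\mathbb E c_i^2\ge\mathbb E\min(b_i^2,J_i^2)=\frac{3-\mathbb E|1+3\cos\alpha|}2=\frac32-\frac{\sqrt8+\arcsin\frac13}\pi>0.4915 .$$

Each such spin therefore contributes more than $1.4759$ on average. These spins form a fraction $1-O(1/L)$ of the lattice, so $e_L\ge1.475$ for large $L$. ∎
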